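\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}
\DeclareMathOperator{\sign}{sign}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}

\title{A direct determination of the sign of the wave speed in the symmetric Lotka-Volterra system under strong competition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two strongly competing Lotka-Volterra species that differ only in their diffusion rates can be joined by a bistable travelling front. Kenne, and Ma, Xiao and Zhou, recently proved that this front always moves in favour of the faster diffuser. Their proofs exclude standing fronts and then argue by continuity in the parameters. We give a shorter proof that involves a single front. Testing the wave equations against the derivatives of the per capita growth rates, we write the speed as $1-d$ times a quotient of two positive integrals, where $d$ is the diffusion ratio. The ``Unity is not strength'' theorem follows for every competition intensity $k>1$ and every $d>0$. The only tools are integration by parts and the mean value theorem.
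\end{abstract}

\section{Introduction}
We consider two populations whose densities satisfy
\begin{equation}\label{model}
\left\{
\begin{array}{llll}
u_t=u_{xx}+u(1-u-kv) &\text{in}&(0,\infty)\times\R,\\
v_t=dv_{xx}+v(1-v-ku)&\text{in}&(0,\infty)\times\R,
\end{array}
\right.
\end{equation}
where $k>1$ and $d>0$. Each of the single-species states $(1,0)$ and $(0,1)$ is stable. Exchanging the species leaves the reaction terms unchanged, so any advantage of one over the other must come from the diffusion ratio $d$.

In a heterogeneous habitat with $k=1$, slow dispersal is known to be the better strategy \cite{dockery}. For the homogeneous bistable system \eqref{model}, the opposite outcome was long expected, under the name ``Unity is not strength'' \cite{girardin}. It is formulated in terms of solutions $(u,v)(t,x)=(U,V)(\xi)$, where $\xi=x-ct$. We call $(U,V)\in C^2(\R)^2$ a \emph{monotone front with speed $c$} if
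\begin{equation}\label{wave}
\begin{array}{rcl}
U''+cU'+U(1-U-kV)&=&0,\\
dV''+cV'+V(1-V-kU)&=&0,
\end{array}
\end{equation}
and
\begin{equation}\label{ends}
(U,V)(-\infty)=(1,0),\qquad (U,V)(+\infty)=(0,1),\qquad U'<0<V'\ \text{ in }\R.
\end{equation}
Such a front exists for exactly one speed, denoted by $c_{k,d}$ (see Theorem \ref{existence}). The species $u$ gains ground when $c_{k,d}>0$, and $v$ gains ground when $c_{k,d}<0$. Our purpose is to give an elementary proof of the following result, which is Theorem 1.1 of Kenne \cite{kenne1} and is also contained in \cite[Corollary 1.5]{mxz1}.

\begin{theorem}\label{main}
Let $k>1$ and $d>0$. Then
\begin{equation*}
\sign c_{k,d}=\sign(1-d).
\end{equation*}
That is, the speed is positive for $d<1$, zero for $d=1$ and negative for $d>1$.
\end{theorem}

\section{Related works and the present contribution}
The fronts \eqref{wave}-\eqref{ends} were constructed by Gardner \cite{gardner} and Kan-on \cite{kanon}. Before August 2026, their direction was known only on parts of the parameter region. These included explicit solutions \cite{rodrigo}, large diffusion ratios \cite{alzahrani}, very strong competition \cite{nadin}, regimes with $k$ close to $1$ \cite{chen,risler}, and regions described by sufficient conditions \cite{guo,mho,nakamura}. The survey \cite{girardin} describes the earlier history of the conjecture.

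Kenne \cite{kenne1} proved Theorem \ref{main} in three steps. An integral identity shows that $c_{k,d}\neq0$ when $d\neq1$. Fredholm theory, the implicit function theorem and a positivity argument show that $c_{k,d}$ is continuous in $(k,d)$. An explicit front from \cite{rodrigo} then fixes the sign. Ma, Xiao and Zhou \cite{mxz1} treated unequal competition coefficients and growth rates as well. They combine a zero-speed identity and a phase-plane argument with the continuous dependence of the front on the parameters and the monotonicity of its speed in the competition coefficients. The zero-speed threshold is studied further in \cite{kenne2,mxz2}. In all these works the integral identities are applied to standing fronts, and the sign of a nonzero speed is obtained by varying the parameters.

We keep $k$ and $d$ fixed and show that every monotone front satisfies an identity
\begin{equation*}
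(1-d)P=2cN,\qquad P>0,\quad N>0,
\end{equation*}
where $P$ and $N$ are explicit integrals of the profile. This removes the continuation argument altogether. We need no dependence on parameters, linearized operator, comparison principle, exponential decay estimate or explicit solution.

Several of our computations have antecedents at zero speed. The multipliers $U'$ and $V'$ are standard (see \cite{guo}). The cancellation of $\int U''V'$ against $\int U'V''$ is the key step of \cite[Theorem 4.1]{kenne1} and \cite[Theorem 1.1]{mxz1}, and for $c=0$ our identity gives back their obstruction to standing fronts. The per capita growth rates, together with an integration by parts involving $(V')^2/V$, are used for standing fronts in \cite[Proposition 2.8]{kenne2}. The exchange of species in Section \ref{secsign} is also known (see \cite{kenne1,mho}). What is new here, to our knowledge, is the identity for $c\neq0$ and the positivity of $N$.

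Section \ref{secid} establishes the identity. Section \ref{secsign} deals with the two terms of $N$ whose sign is not apparent. Theorem \ref{main} is deduced in Section \ref{secproof}.

\section{An integral identity for the wave speed}\label{secid}
In this section we relate $c$ to $1-d$ for an arbitrary monotone front. We first recall the classical result \cite[Theorem 2.1]{kanon}. It serves only to define $c_{k,d}$, and it is the only result that we quote.

\begin{theorem}\label{existence}
Given $k>1$ and $d>0$, there is exactly one number $c=c_{k,d}$ such that \eqref{wave}-\eqref{ends} has a solution.
\end{theorem}

\subsubsection*{Notations}
From now on $(U,V)$ is a monotone front with speed $c$. By \eqref{ends}, we have $0<U,V<1$. We denote the per capita growth rates along the front by
\begin{equation*}
f=1-U-kV,\qquad g=1-V-kU,
\end{equation*}
so that \eqref{wave} becomes
\begin{equation}\label{short}
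U''+cU'+Uf=0,\qquad dV''+cV'+Vg=0.
\end{equation}
The functions $f$ and $g$ are bounded, and $f(-\infty)=g(+\infty)=0$. Hence $Uf$ and $Vg$ tend to $0$ at both ends of $\R$. All integrals without limits are taken over $\R$ with respect to $\xi$. We set $m=k-1>0$ and
\begin{equation*}
K=\int\big[(U')^2+(V')^2\big],\qquad a=\int U'f',\qquad b=\int V'g',\qquad P=-\int f^2U'.
\end{equation*}

\begin{theorem}\label{identity}
Every monotone front satisfies
\begin{equation}\label{formula}
(1-d)P=2c\,(da+b+mK).
\end{equation}
\end{theorem}

We need two lemmas. The first justifies the integrations by parts, and the second expresses the symmetry of the reaction terms.

\begin{lemma}\label{decay}
The functions $U'$ and $V'$ are integrable, and $U',V',U'',V''$ tend to $0$ at $\pm\infty$.
\end{lemma}

\begin{proof}
Integrability follows from \eqref{ends}. For $n\in\mathbb{Z}$, choose $\xi_n\in(n,n+1)$ such that $U'(\xi_n)=U(n+1)-U(n)$. By \eqref{short}, for $\xi\in[n,n+1]$,
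\begin{equation*}
U'(\xi)=U'(\xi_n)-c\big(U(\xi)-U(\xi_n)\big)-\int_{\xi_n}^{\xi}Uf.
\end{equation*}
Each term on the right tends to $0$ uniformly as $|n|\to\infty$. Thus $U'\to0$, and then $U''\to0$ by \eqref{short}. The same argument applies to $V$.
\end{proof}

Every integrand that we integrate over $\R$ is a sum of bounded multiples of $U'$ and $V'$. All these integrals therefore converge absolutely.

\begin{lemma}\label{symmetry}
We have
\begin{gather}
\int fU'+\int gV'=0,\label{sym1}\\
\int (f^2-2mUf)\,U'+\int (g^2-2mVg)\,V'=0.\label{sym2}
\end{gather}
\end{lemma}

\begin{proof}
Let $h=1-k(U+V)$. Then $f=h+mU$ and $g=h+mV$, so that
\begin{align*}
fU'+gV'&=h\,(U+V)'+\frac m2\,(U^2+V^2)',\\
(f^2-2mUf)\,U'+(g^2-2mVg)\,V'&=h^2\,(U+V)'-\frac{m^2}{3}\,(U^3+V^3)'.
\end{align*}
Each right-hand side is the derivative of a symmetric polynomial in $(U,V)$. Such a polynomial has the same value at $(1,0)$ and at $(0,1)$.
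\end{proof}

\begin{proof}[Proof of Theorem \ref{identity}]
Let $Q=\int g^2V'$. Multiplying the equations \eqref{short} by $U'$ and $V'$, respectively, and integrating gives
\begin{equation*}
\int UfU'=-c\int (U')^2,\qquad \int VgV'=-c\int (V')^2.
\end{equation*}
Inserting these values in \eqref{sym2}, we find
\begin{equation}\label{first}
P-Q=2cmK.
\end{equation}

Next, we use the multipliers $f'=-U'-kV'$ and $g'=-V'-kU'$. Let $J=\int U''V'=-\int U'V''$. Since $\int U''U'=\int V''V'=0$, and since $Uf^2$ and $Vg^2$ vanish at $\pm\infty$, we have
\begin{equation*}
\int U''f'=-kJ,\qquad \int V''g'=kJ,\qquad \int Uff'=\frac P2,\qquad \int Vgg'=-\frac Q2 .
\end{equation*}
The two equations in \eqref{short} therefore give
\begin{equation*}
-kJ+ca+\frac P2=0,\qquad dkJ+cb-\frac Q2=0.
\end{equation*}
Eliminating $J$, we obtain
\begin{equation}\label{second}
Q-dP=2c\,(da+b).
\end{equation}
The sum of \eqref{first} and \eqref{second} is \eqref{formula}.
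\end{proof}

\section{Sign of the coefficient of the speed}\label{secsign}
In this section we control the terms $a$ and $b$ in \eqref{formula}. The idea is that the sign of $c$ makes one of the two equations easy to estimate, and \eqref{sym1} transfers the estimate to the other.

\begin{proposition}\label{positive}
Every monotone front satisfies $a\geq0$ and $b\geq0$.
\end{proposition}

\begin{proof}
Assume first that $c\geq0$, and set $E=(V')^2/(2V)$. Since $V'>0$,
\begin{equation*}
E'=\frac{V'V''}{V}-\frac{(V')^3}{2V^2}\leq\frac{V'V''}{V}.
\end{equation*}
By \eqref{short}, we have $-g=(dV''+cV')/V$. We multiply this by $V'$ and by $V''$ in turn, and we discard the nonnegative terms $c(V')^2/V$ and $d(V'')^2/V$. This gives $-gV'\geq dE'$ and $-gV''\geq cE'$, that is,
\begin{equation}\label{pointwise}
-gV'\geq dE',\qquad V'g'\geq (V'g+cE)'.
\end{equation}
Lemma \ref{decay} shows that $E(+\infty)=0$. Moreover, $E=2\big((\sqrt V)'\big)^2$ and $\sqrt V\to0$ at $-\infty$. The mean value theorem applied to $\sqrt V$ thus provides points $s_n\in(-n-1,-n)$ such that $E(s_n)\to0$ as $n\to\infty$. Integrating \eqref{pointwise} over $[s_n,n]$ and letting $n\to\infty$, we obtain
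\begin{equation}\label{vside}
-\int gV'\geq0,\qquad b\geq0.
\end{equation}
Now the first equation in \eqref{short} gives
\begin{equation*}
U'f'=(U'f)'+cfU'+Uf^2\geq (U'f)'+cfU'.
\end{equation*}
We integrate over $[-n,n]$ and let $n\to\infty$. By \eqref{sym1} and \eqref{vside},
\begin{equation*}
a\geq c\int fU'=-c\int gV'\geq0.
\end{equation*}

If $c<0$, we exchange the species by setting
\begin{equation*}
\widetilde U(\xi)=V(-\sqrt d\,\xi),\qquad \widetilde V(\xi)=U(-\sqrt d\,\xi).
\end{equation*}
Substitution in \eqref{wave}-\eqref{ends} shows that $(\widetilde U,\widetilde V)$ is a monotone front for the parameters $(k,1/d)$, with speed $-c/\sqrt d>0$. Its growth rates are $\widetilde f(\xi)=g(-\sqrt d\,\xi)$ and $\widetilde g(\xi)=f(-\sqrt d\,\xi)$. Hence $\widetilde a=\sqrt d\,b$ and $\widetilde b=\sqrt d\,a$, and both numbers are nonnegative by the first case.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secproof}

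\begin{proof}[Proof of Theorem \ref{main}]
Let $(U,V)$ be a monotone front with speed $c_{k,d}$. We have $P>0$, because $U'<0$ and $f(+\infty)=1-k\neq0$. By Proposition \ref{positive}, we also have $N:=da+b+mK\geq mK>0$. Theorem \ref{identity} now gives
\begin{equation*}
c_{k,d}=(1-d)\,\frac{P}{2N},
\end{equation*}
and so $c_{k,d}$ has the sign of $1-d$.
\end{proof}

\begin{remark}
Formula \eqref{formula} can be checked on the Rodrigo-Mimura front \cite{rodrigo} used in \cite{kenne1}. There $k=11/6$, $d=11/2$, $c=-\lambda/2$ and $(U,V)=(\phi^2,1-\phi)$, where $\lambda=1/\sqrt6$ and $\phi=(1+e^{\lambda\xi})^{-1}$. Taking $\phi$ as the variable of integration, one finds
\begin{equation*}
P=\frac{41}{1080},\qquad K=\frac{11\lambda}{30},\qquad a=\frac{19\lambda}{180},\qquad b=\frac{5\lambda}{36}.
\end{equation*}
Both sides of \eqref{formula} are then equal to $-41/240$.
\end{remark}

\begin{remark}
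The argument also covers unequal growth rates. Suppose that the second equation in \eqref{short} is replaced by $dV''+cV'+rVg=0$, with $r>0$. After division by $r$, the coefficients $d$ and $c$ of that equation become $d/r$ and $c/r$, and the computations of Section \ref{secid} give
\begin{equation*}
(r-d)P=2c\left(da+b+m\int\big[r(U')^2+(V')^2\big]\right).
\end{equation*}
The proof of Proposition \ref{positive} carries over with these coefficients. The exchange of species now uses $\xi\mapsto-\sqrt{d/r}\,\xi$ and sends $(d,r,c)$ to $(1/d,1/r,-c/\sqrt{dr})$. Hence $\sign c=\sign(r-d)$, which recovers \cite[Corollary 1.5]{mxz1}. The equality of the two competition coefficients is essential in Lemma \ref{symmetry}, and we refer to \cite{kenne2,mxz1} for the case in which they differ.
\end{remark}

\end{document}
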